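\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\title{The internal symmetries forced by complex and quaternionic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When real spacetime is a fiber of a complex or quaternionic space, its
spinors become compatible with the larger symmetry only after being coupled
to an internal group. In four dimensions $SU(2)$ is known to suffice. Here all
the Lie groups that suffice are determined, in every dimension $1+n$ with
$n\geq 2$. For massive states, a group $\Gamma$ with a central involution $z$
is admissible if and only if some homomorphism $Spin(n)\rightarrow\Gamma$
sends $-1$ to $z$. No invariance is required of the internal bundle. In even
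spacetime dimension the same criterion holds for every ambient group in which
the $2\pi$ rotation is contractible. In particular an internal $SU(2)$ is
unavoidable in four dimensions, and it cannot be weak isospin.
\end{abstract}

\section{Introduction}

Minkowski space may be regarded as a real slice of a complex or quaternionic
space with a Hermitian metric. The Lorentz group is then enlarged to $U(1,3)$
or $Sp(1,3)$, and the enlarged Poincar\'e groups have no elementary states of
half-integer spin \cite{VM20}. Vilela Mendes \cite{VMletter,VM} proposed to
recover these states with a spin$^{h}$ structure on the little group coset
$SU(3)/SO(3)$, and to read the auxiliary $SU(2)$ as an internal symmetry
inherited from the larger space. The construction was later carried over to
the quaternionic coset $Sp(3)/SO(3)$ \cite{VMq,VMk}. It rests on the existence
of a spin$^{h}$ structure on the Wu manifold $SU(3)/SO(3)$
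\cite{BILP,Chen,GGLP}.

This shows that $SU(2)$ is sufficient. However, spinors may be coupled to any
Lie group that has a central element of order two \cite{HP,BFF,AI}. Before a
symmetry is said to be inherited, one must therefore ask: Which internal groups
are compatible with the larger space, and what do they have in common?

For structures that are invariant under a transitive group, the question
reduces to one about homomorphisms \cite{BILP,AL,Beckett}. An internal gauge
field has no reason to be invariant, and without invariance much less is known.
For the internal groups $Spin(k)$, Albanese and Milivojevi\'c \cite{AM} found
the primary obstruction when $k=3$, and showed by surgery that no single $k$
serves for all manifolds. Artacho and Lawn \cite{AL} classified the invariant
spin$^{k}$ structures and pointed out the lack of topological obstructions for
$k>3$.

Here the question is answered for all internal Lie groups, in all dimensions
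$1+n$, for both the complex and the quaternionic embeddings, and with no
invariance assumption. The internal group must reproduce the spin group of the
fiber. Equivalently, on these cosets a generalized spin structure exists only
if an invariant one does. When $1+n$ is even, this depends on nothing but the
absence of spinors in the ambient group and its coverings.

Massive states are treated in Section 2 and massless states in Section 3. The
Lorentzian coset, for which an obstruction was anticipated in \cite{VM}, is
settled in the Remarks. The two computations on which the proof depends, one in
$K$-theory and the other in cohomology, are in Appendices A and B.

\section{The coset manifolds G/SO(n)}

In $1+n$ dimensions the little group of a massive state is $SO(n)$ in the real
fiber, $U(n)$ in the complex space and $Sp(n)$ in the quaternionic one. More
generally, let $G$ be a Lie group containing $SO(n)$, $n\geq2$. Consider the
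principal bundle
\[
\mathcal{P}_{G}:\;G\rightarrow X=G/SO(n)
\]
and its associated vector bundle $V$, of rank $n$.

By an \emph{internal group} is meant a Lie group $\Gamma$, not necessarily
compact or connected, with a chosen central element $z$ of order two. A
\emph{spin$^{\Gamma}$ structure} on $\mathcal{P}_{G}$ is a lift of its
structure group to
\[
Spin^{\Gamma}(n)=\left(Spin(n)\times\Gamma\right)/\{(1,1),(-1,z)\}.
\]
The choices $\Gamma=\Z_{2},U(1),SU(2),Spin(k)$, with $z=-1$, give spin,
spin$^{c}$, spin$^{h}$ and spin$^{k}$ structures. Let
$\overline{\Gamma}=\Gamma/\{1,z\}$. Since $Spin^{\Gamma}(n)$ is a double cover
of $SO(n)\times\overline{\Gamma}$, a spin$^{\Gamma}$ structure exists exactly
when there is a principal $\overline{\Gamma}$-bundle $Q$ over $X$ with
\begin{equation}
o(Q)=w_{2}(V), \label{match}
\end{equation}
where $o(Q)\in H^{2}(X;\Z_{2})$ is the obstruction to lifting $Q$ to $\Gamma$.
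A homomorphism $\varphi:Spin(n)\rightarrow\Gamma$ will be called \emph{odd} if
$\varphi(-1)=z$.

\begin{theorem}
Let $n\geq2$ and assume one of the following.
\begin{itemize}
\item[(a)] The inclusion $SO(n)\subset G$ extends to a homomorphism
$SU(n)\rightarrow G$.
\item[(b)] The loop of rotations from $0$ to $2\pi$ in a plane is contractible
in $G$, and either $n$ is odd or $n\leq4$.
\end{itemize}
Then, for every internal group $(\Gamma,z)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal{P}_{G}$ has a spin$^{\Gamma}$ structure.
\item[(ii)] $\mathcal{P}_{G}$ has a $G$-invariant spin$^{\Gamma}$ structure.
\item[(iii)] There is an odd homomorphism $Spin(n)\rightarrow\Gamma$.
\end{itemize}
\end{theorem}

Hypothesis (a) covers $SU(n)$, $U(n)$, $Sp(n)$, $SU(1,n)$, $U(1,n)$, $Sp(1,n)$
and the corresponding Poincar\'e groups, for all $n$.

The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are the usual
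construction \cite{BILP,AL,Beckett}. If $\varphi$ is odd and $\tilde h$ is
either lift of $h\in SO(n)$, then $h\mapsto[\tilde h,\varphi(\tilde h)]$ is a
homomorphism to $Spin^{\Gamma}(n)$, and $G\times_{SO(n)}Spin^{\Gamma}(n)$ is an
invariant structure. The new statement is (i)$\Rightarrow$(iii). It is proved
by reducing to simple groups $\Gamma$ and examining these one by one. From now
on, $Q$ is a bundle that satisfies (\ref{match}).

\medskip
\emph{Reduction of the ambient group.} If a homomorphism $G'\rightarrow G$ is
the identity on $SO(n)$, then $\mathcal{P}_{G'}$ is a pullback of
$\mathcal{P}_{G}$ and inherits (i). In case (a) take $G'=SU(n)$. In case (b),
$SO(n)$ lifts to the universal cover of the identity component of $G$, and one
takes for $G'$ a maximal compact subgroup containing the lift. Hence one may
assume that $G$ is compact, connected and simply connected, and that $G=SU(n)$
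if $n$ is even and at least $6$.

Because $\pi_{1}(G)=\pi_{2}(G)=0$, the space $X$ is simply connected and
$\pi_{2}(X)\simeq\pi_{1}(SO(n))$. Therefore $w_{2}(V)$ is the only nonzero
element of $H^{2}(X;\Z_{2})$.

\medskip
\emph{Reduction of the internal group.} As $X$ is simply connected, $Q$ reduces
to the identity component of $\overline{\Gamma}$. If $z$ were not in the
identity component $\Gamma_{0}$, the map
$\Gamma_{0}\rightarrow\overline{\Gamma}_{0}$ would be an isomorphism and $o(Q)$
would vanish. So $z\in\Gamma_{0}$. Passing to a maximal compact subgroup of
$\Gamma_{0}$ that contains $z$, one may take $\Gamma$ compact and connected.

This settles $n=2$. Indeed $z$ lies in a torus, and every element of order two
of a torus is the image of $-1$ under a homomorphism from $U(1)=Spin(2)$.

Let now $n\geq3$, so that $H_{2}(X;\Z)=\Z_{2}$. Write the universal cover of
$\Gamma$ as
\[
\widetilde{\Gamma}=\R^{a}\times\Gamma_{1}\times\cdots\times\Gamma_{s},
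\]
with the $\Gamma_{i}$ compact, simple and simply connected, and let $\Pi$ be
the kernel of $\widetilde{\Gamma}\rightarrow\overline{\Gamma}$. The obstruction
to lifting $Q$ to $\widetilde{\Gamma}$ lies in
$H^{2}(X;\Pi)=\mathrm{Hom}(\Z_{2},\Pi)$. It is thus a central element
$\zeta=(0,z_{1},\dots,z_{s})$ with $\zeta^{2}=1$. By (\ref{match}), $\zeta$
projects to $z\in\Gamma$.

The obstruction vanishes in $\Pi/\{1,\zeta\}$. Hence $Q$ lifts to a bundle with
group $\widetilde{\Gamma}/\{1,\zeta\}$, which does not lift further to
$\widetilde{\Gamma}$. For each $i$ with $z_{i}\neq1$, projection gives a
$\Gamma_{i}/\{1,z_{i}\}$-bundle with the same nonzero obstruction class. So
$(\Gamma_{i},z_{i})$ satisfies (i). Suppose that each of these pairs has an odd
homomorphism. Their product, taken to be trivial in the remaining factors,
sends $-1$ to $\zeta$ and projects to an odd homomorphism into $\Gamma$.

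It is therefore enough to consider compact, simple, simply connected groups.
From the list of their centers, the possible pairs are:

\begin{itemize}
\item[1)] $SU(N)$ with $N$ even, and $z=-1$;
\item[2)] $Sp(N)$, and $z=-1$;
\item[3)] $Spin(4N)$ with $N\geq2$, and $z$ one of the two elements over
$-1\in SO(4N)$;
\item[4)] $Spin(k)$ with $k\geq7$, and $z=-1$;
\item[5)] $E_{7}$, and $z$ its nontrivial central element.
\end{itemize}

\emph{The obstructions.} Let $\Delta$ be the spin representation of $Spin(n)$
for odd $n$, and a half-spin representation for even $n$. Its complex dimension
is
\[
d_{n}=2^{\lfloor(n-1)/2\rfloor}.
\]
It is real for $n\equiv0,1,7$, quaternionic for $n\equiv3,4,5$, and not
self-conjugate for $n\equiv2,6\pmod 8$ \cite{BtD}.

An \emph{odd bundle} is a complex vector bundle over $G$ with a linear action
of $Spin(n)$ that covers the translations by $SO(n)$, and in which
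$-1\in Spin(n)$ acts as the scalar $-1$. It is \emph{real} or
\emph{quaternionic} if it has an equivariant antilinear automorphism of square
$1$ or $-1$, respectively. Ranks are always complex ranks. If
$\widehat{\mathcal{P}}$ is a spin$^{\Gamma}$ structure and $R$ is a
representation of $\Gamma$ in which $z=-1$, then
\begin{equation}
\widehat{\mathcal{P}}\times_{\Gamma}R\rightarrow
\widehat{\mathcal{P}}/\Gamma=G \label{assoc}
\end{equation}
is an odd bundle. It is real or quaternionic whenever $R$ is.

\begin{lemma}\label{rank}
Let $G\supset SO(n)$ be compact, connected and simply connected, with $n\geq3$.
The rank of an odd bundle is a multiple of $d_{n}$. If the bundle is real or
quaternionic and $\Delta$ is not of the same type, the rank is a multiple of
$2d_{n}$. For this last assertion, $G=SU(n)$ is assumed when
$n\equiv2\pmod 4$.
\end{lemma}

\begin{lemma}\label{sw}
Let $n\geq5$. An oriented real vector bundle $F$ over $SU(n)/SO(n)$ with
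$w_{2}(F)\neq0$ has rank at least $n$.
\end{lemma}

These are proved in Appendices A and B. The five cases are now as follows.

\medskip
1) Apply (\ref{assoc}) to $R=\C^{N}$. By Lemma \ref{rank}, $d_{n}$ divides $N$.
A sum of copies of $\Delta$ gives an odd homomorphism to $U(N)$, and its image
lies in $SU(N)$ because $Spin(n)$ is semisimple.

2) Take the quaternionic representation $R=\C^{2N}$. Let $\Delta'=\Delta$ if
$\Delta$ is quaternionic, and $\Delta'=\Delta\oplus\overline{\Delta}$
otherwise. Then $\Delta'$ is quaternionic and, by Lemma \ref{rank}, its
dimension divides $2N$. A sum of copies of $\Delta'$ gives an odd homomorphism
to $Sp(N)$.

3) Take the vector representation. The same reasoning, with real in place of
quaternionic, gives a homomorphism $Spin(n)\rightarrow SO(4N)$ with
$-1\mapsto-1$. Its lift to $Spin(4N)$ sends $-1$ to one of the two elements
over $-1$. Conjugation by a reflection exchanges these elements, so either one
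is obtained.

4) It suffices to show that $k\geq n$, since the inclusion
$Spin(n)\subset Spin(k)$ is then odd. For $n\leq4$ this is clear. For odd $n$,
apply Lemma \ref{rank} to a spin or half-spin representation of $\Gamma$. One
finds that $d_{n}$ divides $d_{k}$, so $k\geq n$. For even $n\geq6$, apply
Lemma \ref{sw} to the vector bundle of the $SO(k)$-bundle $Q$.

5) Number the simple roots of $E_{7}$ so that $1,3,4,5,6,7$ is a chain and $2$
is joined to $4$. The root homomorphisms
$\varphi_{2},\varphi_{5},\varphi_{7}:SU(2)\rightarrow E_{7}$ have commuting
images, so
\[
\varphi(g)=\varphi_{2}(g)\varphi_{5}(g)\varphi_{7}(g)
\]
is a homomorphism. The sum
$\alpha_{2}^{\vee}+\alpha_{5}^{\vee}+\alpha_{7}^{\vee}$ pairs evenly with every
simple root, and is not divisible by two in the coroot lattice. Thus
$\varphi(-1)$ is central and nontrivial, and $\varphi$ is odd. This gives (iii)
for $n=3$, and also for $n=4$ by projecting $Spin(4)$ onto one factor.

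It remains to see that (i) fails for $E_{7}$ when $n\geq5$. The argument is a
mod $2$ relative of the $W_{5}$ obstruction of \cite{AM}, and all cohomology in
it has coefficients $\Z_{2}$. Each $\varphi_{i}$ generates $\pi_{3}(E_{7})=\Z$,
and $\pi_{4}(E_{7})=0$ \cite{BS}. So $\varphi$ has odd degree on $\pi_{3}$, and
$E_{7}/\varphi(SU(2))$ has $\pi_{1}=\pi_{2}=\pi_{4}=0$ and $\pi_{3}$ of odd
order. Its cohomology therefore vanishes in degrees $1$ to $4$. This space is
the fiber of $BSO(3)\rightarrow B\overline{E}_{7}$, so the Serre spectral
sequence shows that
\[
H^{5}(B\overline{E}_{7})\rightarrow H^{5}(BSO(3))
\]
is injective. For a class $x$ of degree two put
\[
\theta(x)=\Sq^{2}\Sq^{1}x+x\,\Sq^{1}x .
\]
By the Wu formula (\ref{wu}), $\theta(w_{2})=w_{5}$ for every oriented bundle.
The universal class $o$ pulls back to $w_{2}$ on $BSO(3)$, where $w_{5}=0$.
Hence $\theta(o)=0$, and (\ref{match}) would give $w_{5}(V)=0$.

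On the other hand, the mod $2$ cohomology algebra of a compact simply connected
Lie group is generated in odd degrees $\geq3$ \cite{MT}. So
$H^{1}(G)=H^{2}(G)=H^{4}(G)=0$, and also $H^{1}(BSO(n))=0$. In the spectral
sequence of $G\rightarrow X\rightarrow BSO(n)$ no nonzero differential can then
reach $H^{5}(BSO(n))$. Thus $w_{5}(V)\neq0$ for $n\geq5$, a contradiction. This
completes the proof of the Theorem. \hfill$\square$

\medskip
For $n\geq3$ not divisible by four, every nontrivial normal subgroup of
$Spin(n)$ contains $-1$. An odd homomorphism is then injective, and the
admissible internal groups are exactly those that contain $Spin(n)$ with $-1$
placed at $z$. For example:
\[
\begin{array}{c|ccccc}
\text{spacetime dimension} & 4 & 6 & 7 & 10 & 11\\ \hline
\text{forced subgroup} & SU(2) & Sp(2) & SU(4) & Spin(9) & Spin(10)\\
\text{smallest multiplet} & 2 & 4 & 4 & 16 & 16
\end{array}
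\]

In four dimensions this makes the comparison with the standard model precise.
Suppose that the left-handed Weyl fields form a representation $R$ of $\Gamma$,
and that all of them are implemented by a spin$^{\Gamma}$ structure. Then $z$
acts on $R$ as $-1$. So $R$ contains only half-integer isospins of the forced
$SU(2)$. It has even dimension and no singlets. The consequences are:

\begin{itemize}
\item[-] The $15$ Weyl fields of one generation, or the $45$ of three, are
excluded whatever the group $\Gamma$. An odd number of further fields, such as
one right-handed neutrino per generation, is required.
\item[-] The forced $SU(2)$ is not weak isospin. More generally, $\Gamma$
cannot be the standard model gauge group, even with additional abelian factors,
because the right-handed electron is a singlet of $SU(3)\times SU(2)$.
\item[-] With $16$ fields per generation, the left-right symmetric group, the
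Pati--Salam group and $Spin(10)$ are admissible. The diagonal subgroup of
$SU(2)_{L}\times SU(2)_{R}$ provides the odd homomorphism. For $Spin(10)$ this
relation between spin and charge is well known \cite{WWW}.
\end{itemize}

Summarizing: The auxiliary $SU(2)$ of \cite{VM} is contained in every possible
implementation of massive spinors by a generalized spin structure, for both the
complex and the quaternionic embeddings. In $1+n$ dimensions its place is taken
by $Spin(n)$, or by a quotient of it when four divides $n$.

\section{Massless states and U(n-1)/SO(n-1)}

Let $n\geq3$. On massless states of discrete spin, the rotations that act in
the real fiber form the group $SO(n-1)$. The corresponding groups in the
complex and quaternionic spaces are $U(n-1)$ and $Sp(n-1)$. Hypothesis (a)
holds with $n-1$ in place of $n$. Hence an internal group is admissible for
these states if and only if there is an odd homomorphism
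\[
Spin(n-1)\rightarrow\Gamma .
\]

In four dimensions the cosets are $U(2)/SO(2)$ and $Sp(2)/SO(2)$, and the
condition says exactly that $z$ lies in the identity component of $\Gamma$. A
discrete group is thus never enough, although $SU(2)/SO(2)=S^{2}$ is a spin
manifold. The reason is that the bundle to be lifted is the Hopf bundle, and the
tangent bundle is its square. This gives a topological origin to the additional
quantum number found in \cite{VM} by matching representations.

On the other hand, $\Gamma=U(1)$ is admissible. Massless spinors need only
carry an odd abelian charge. In four dimensions the non-abelian symmetry, and
the doubling of states, are forced by the massive coset alone.

\section{Remarks}

1) Let $G$ be $SU(1,n)$, $U(1,n)$ or $Sp(1,n)$, and let $L=SO_{0}(1,n)$ be the
connected Lorentz group. The frames of the real slices form the principal
bundle $G\rightarrow G/L$. The projection $G/SO(n)\rightarrow G/L$ has
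contractible fibers and is therefore a homotopy equivalence. The pullback of
the frame bundle reduces to $\mathcal{P}_{G}$. By the Theorem,
\emph{$G\rightarrow G/L$ has a spin$^{\Gamma}$ structure if and only if there is
an odd homomorphism $Spin(n)\rightarrow\Gamma$.} For $SU(1,3)$ this confirms,
for all internal groups, the expectation in \cite{VM} that the obstructions are
those of the Wu manifold.

The statement concerns the frames of the slices and not the tangent bundle of
$G/L$. Under $SO(3)$ the tangent space of $SU(1,3)/SO_{0}(1,3)$ splits into
spins $0$, $1$ and $2$. The sum of the positive weights, $1+(1+2)$, is even, so
this coset is in fact a spin manifold.

Invariance also behaves differently on $G/L$. A $G$-invariant structure gives a
homomorphic lift of $L$ to $(Spin_{0}(1,n)\times\Gamma)/\Z_{2}$ \cite{Beckett}.
Writing it as $h\mapsto[\tilde h,\varphi(\tilde h)]$ defines a homomorphism
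$\varphi:Spin_{0}(1,n)\rightarrow\Gamma$ with $\varphi(-1)=z$. The Lorentz
algebra is simple and noncompact, so this is impossible for compact $\Gamma$.

2) The Theorem also determines the \emph{spin type} \cite{AL} of some
manifolds, that is, the least $k$ for which the tangent bundle is spin$^{k}$.
The tangent bundles of $SU(n)/SO(n)$ and $Sp(n)/SO(n)$ are stably one and three
copies of $\mathrm{Sym}^{2}V$. The positive weights of $\mathrm{Sym}^{2}\R^{n}$
under $SO(2)$ add up to $n$, so in both cases $w_{2}(TX)=n\,w_{2}(V)$. Hence,
\emph{for odd $n\geq3$, both manifolds have spin type exactly $n$}.

3) Some hypothesis on $G$ is necessary. For $G=SO(n+1)$ the coset is a sphere
and no internal symmetry is needed. For odd $n$, hypothesis (b) only asks that
the $2\pi$ rotation remain trivial in every covering of $G$. In four dimensions
it applies, for example, to every $SO(3)$ in the octonionic group $F_{4}$.
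Whether the Theorem holds under this weaker hypothesis for even $n\geq6$ is not
decided here.

4) The result is kinematical. It says which internal symmetry must be present.
It does not say whether that symmetry is gauged or how it is broken, and it does
not test the interpretation of the coset directions as colors and generations
proposed in \cite{VM,VMq}.

\section{Appendix A: Ranks of odd bundles}

This appendix proves Lemma \ref{rank}. Odd bundles are twisted vector bundles
on $X$, so the first assertion computes the index of a topological Brauer class
in the sense of \cite{AW}.

Put $H=Spin(n)$. After composing with inversion, $H$ acts on $G$ on the left.
If $-1\in H$ acts trivially on a compact $H$-space $Y$, every equivariant bundle
splits into eigenbundles of $-1$. Hence
\[
K_{H}^{*}(Y)=K_{H}^{*}(Y)^{+}\oplus K_{H}^{*}(Y)^{-},
\]
and likewise for $KO_{H}^{*}$ and for the representation ring $R(H)$. An odd
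bundle has a class in $K_{H}^{0}(G)^{-}$, and $K_{H}^{*}(G)^{+}=K^{*}(X)$. The
following known facts will be used.

\begin{itemize}
\item[-] An equivariant complex bundle $W\rightarrow Y$, with sphere bundle
$S(W)$, has an exact Gysin sequence of $R(H)$-modules \cite{Segal}
\begin{equation}
\cdots\rightarrow K_{H}^{i}(Y)\xrightarrow{\,e(W)\,}K_{H}^{i}(Y)\rightarrow
K_{H}^{i}(S(W))\rightarrow K_{H}^{i+1}(Y)\rightarrow\cdots \label{gysin}
\end{equation}
with $e(W)=\sum(-1)^{j}\Lambda^{j}W$. It respects the splitting when $-1$ acts
trivially on $W$.
\item[-] If $G$ is compact and simply connected, with maximal torus $T$, then
$R(T)$ is a free $R(G)$-module (Pittie and Steinberg \cite{Steinberg}).
\item[-] Let $J$ be compact, connected and simply connected, and let $Z,Z'$ be
closed $J$-manifolds with $K_{J}^{*}(Z')$ free over $R(J)$. Then
$K_{J}^{*}(Z\times Z')\simeq K_{J}^{*}(Z)\otimes_{R(J)}K_{J}^{*}(Z')$
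(Hodgkin, Snaith and McLeod \cite{Hodgkin,McLeod}).
\item[-] There is an exact Bott sequence of $KO_{H}^{*}(pt)$-modules
\cite{At66,At68}
\begin{equation}
\cdots\rightarrow KO_{H}^{i+1}(Y)\xrightarrow{\eta}KO_{H}^{i}(Y)
\xrightarrow{c}K_{H}^{i}(Y)\xrightarrow{\partial}KO_{H}^{i+2}(Y)
\rightarrow\cdots \label{bott}
\end{equation}
with $\eta^{3}=0$. Real and quaternionic bundles have classes in $KO_{H}^{0}$
and $KO_{H}^{-4}$, and $c$ sends these to the underlying complex bundles.
\end{itemize}

\emph{Odd $n$, complex bundles.} Let $n=2m+1$, and let $\lambda^{j}$ be the
exterior powers of the vector representation. One has
$R(H)=\Z[\lambda^{1},\dots,\lambda^{m-1},\Delta]$ \cite{BtD}, and $R(H)^{-}$
consists of the polynomials that are odd in $\Delta$. So the multiplication
\begin{equation}
\Delta\cdot\;:K_{H}^{*}(Y)^{+}\rightarrow K_{H}^{*}(Y)^{-} \label{mult}
\end{equation}
is bijective when $Y$ is a point.

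Next take $Y=G/T$. Let $b_{1},b_{2},\dots$ be a basis of $K_{G}(G/T)=R(T)$ over
$R(G)$. Apply the K\"unneth formula with $J=G\times H$, with $Z$ the quotient
of $J$ by the graph of $H\rightarrow G$, and with $Z'=G/T$, on which the second
factor of $J$ acts trivially. Here $K_{J}^{*}(Z)=R(H)$, and
$K_{J}^{*}(Z')=R(T)\otimes R(H)$ is free over $R(J)$ on the $b_{j}$. Hence
$K_{H}^{*}(G/T)=K_{J}^{*}(Z\times Z')$ is free over $R(H)$ on the $b_{j}$. These
classes are $G$-equivariant and so lie in the $+$ part. Therefore (\ref{mult})
is bijective for $G/T$.

A chain of subtori of $T$ presents $G\rightarrow G/T$ as an iteration of circle
bundles of $G$-equivariant line bundles. By (\ref{gysin}) and the five lemma,
(\ref{mult}) is bijective for $Y=G$. Thus every odd bundle $E$ satisfies
\begin{equation}
[E]=\Delta\cdot y\qquad\text{for a unique }y\in K^{0}(X), \label{factor}
\end{equation}
and its rank is a multiple of $d_{n}$.

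\medskip
\emph{Odd $n$, real and quaternionic bundles.} Here one uses the standard
descent from $K$ to $KO$ by nilpotence of $\eta$ (see \cite{Bousfield}). The
representation $\Delta$ defines a class in $KO_{H}^{-\epsilon}(pt)^{-}$, with
$\epsilon=0$ or $4$ according to its type. For $Y=G$, the $+$ and $-$ parts of
(\ref{bott}) are exact couples, and multiplication by this class is a morphism
from the first to the second. By (\ref{mult}) it is bijective on the first
pages of their spectral sequences, and hence on all pages. It therefore matches
their permanent cycles.

A class $x$ survives $r$ differentials exactly when $\partial x$ is divisible by
$\eta^{r}$. Since $\eta^{3}=0$, the permanent cycles form
$\ker\partial=\mathrm{im}\,c$.

If the type of $E$ is opposite to that of $\Delta$, then $[E]$ comes from
$KO_{H}^{-\epsilon-4}(G)^{-}$. So the class $y$ of (\ref{factor}), placed in
degree $-4$, is a permanent cycle and comes from $KO^{-4}(X)$. It is then a
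difference of quaternionic bundles and has even rank. The rank of $E$ is a
multiple of $2d_{n}$.

\medskip
\emph{Even $n$.} Restrict the action to $Spin(n-1)$. As $d_{n-1}=d_{n}$, the
first assertion follows. If $n\equiv0\pmod4$ the spin representations for $n-1$
and $n$ have the same type, and the second assertion follows too.

There remains $n=2l$ with $l$ odd and $G=SU(n)$. The tool is the Tate cohomology
of complex conjugation, as in \cite{Bousfield,Zib}. Call an involution $\sigma$
of an abelian group \emph{acyclic} if
\[
\ker(1-\sigma)=\mathrm{im}(1+\sigma),\qquad
\ker(1+\sigma)=\mathrm{im}(1-\sigma).
\]
This property is unchanged by $\sigma\rightarrow-\sigma$. If it holds for two
terms of a short exact sequence of groups with involution, the long exact
cohomology sequence gives it for the third.

It is enough to show that conjugation is acyclic on $K_{H}^{0}(G)^{-}$. Indeed,
a real or quaternionic $E$ is isomorphic to $\overline{E}$, so that then
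$[E]=x+\bar x$ with $x\in K_{H}^{0}(G)^{-}$. The rank of $x$ is a multiple of
$d_{n}$ by the first assertion.

One has $R(H)=\Z[\lambda^{1},\dots,\lambda^{l-2},\Delta_{+},\Delta_{-}]$, with
\cite{BtD}
\[
\Delta_{+}\Delta_{-}=\lambda^{l-1}+\lambda^{l-3}+\cdots,\qquad
\Delta_{+}^{2}+\Delta_{-}^{2}=\lambda^{l}+2\lambda^{l-2}+2\lambda^{l-4}+\cdots .
\]
Put $A=\Z[\lambda^{1},\dots,\lambda^{l}]$. The ring $\Z[x,y]$ is free over
$\Z[xy,x^{2}+y^{2}]$ with basis $1,x,y,x^{2}$. It follows that
\begin{equation}
R(H)^{-}=A\Delta_{+}\oplus A\Delta_{-}. \label{base}
\end{equation}
Conjugation fixes $A$ and, as $l$ is odd, exchanges $\Delta_{+}$ and
$\Delta_{-}$. It is therefore acyclic on $R(H)^{-}$.

Let $t_{j}^{\pm1}$ be the weights of the vector representation, and let $p_{i}$
be the elementary symmetric functions of the $t_{j}+t_{j}^{-1}-2$. Then
$A=\Z[p_{1},\dots,p_{l}]$. The $K$-theory Chern classes
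$\gamma_{i}=\gamma^{i}(\C^{n}-n)$ are given by
\begin{equation}
\sum_{i}\gamma_{i}\tau^{i}
=\prod_{j=1}^{l}\left(1+\tau(t_{j}-1)\right)\left(1+\tau(t_{j}^{-1}-1)\right)
=\sum_{i=0}^{l}p_{i}\,(\tau-\tau^{2})^{i}. \label{gamma}
\end{equation}

Consider the Stiefel manifolds $Y_{r}=SU(n)/SU(r)$, from $Y_{n}=pt$ to
$Y_{1}=G$, and the bundles $W_{r}=SU(n)\times_{SU(r)}\C^{r}$. One has
$Y_{r-1}=S(W_{r})$ for $r\geq2$. Equivariantly, the sum of $W_{r}$ and $n-r$
trivial lines is the vector representation $\C^{n}$. So on $Y_{r}$ the classes
$\gamma_{i}$ vanish for $i>r$, and $\gamma_{r}=\pm e(W_{r})$. Put
$s=\lfloor r/2\rfloor$. Comparing coefficients in (\ref{gamma}) from the top
degree down, one finds that on $Y_{r}$
\[
p_{i}=0\;\;(i>s),\qquad
e(W_{r})=\begin{cases}\pm p_{s}, & r=2s,\\ 0, & r=2s+1.\end{cases}
\]
In particular $M_{r}^{i}=K_{H}^{i}(Y_{r})^{-}$ is a module over
$A_{s}=A/(p_{s+1},\dots,p_{l})$.

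The conjugate of the Thom class of a bundle $W$ of rank $r$ is that class times
$(-1)^{r}(\det W)^{-1}$. Since $\det W_{r}$ is equivariantly trivial, the maps
in (\ref{gysin}) commute with conjugation up to sign.

Now one shows, by descending induction on $r$, that every $M_{r}^{i}$ is a free
$A_{s}$-module on which conjugation is acyclic. For $r=n$ this is (\ref{base})
in even degrees, and the groups vanish in odd degrees. If $r=2s$,
multiplication by $p_{s}$ is injective on the free modules $M_{r}^{i}$, and
(\ref{gysin}) becomes
\[
0\rightarrow M_{r}^{i}\xrightarrow{\,\pm p_{s}\,}M_{r}^{i}\rightarrow
M_{r-1}^{i}\rightarrow0 .
\]
So $M_{r-1}^{i}$ is free over $A_{s-1}$, with acyclic conjugation. If $r=2s+1$,
the sequence becomes
\[
0\rightarrow M_{r}^{i}\rightarrow M_{r-1}^{i}\rightarrow M_{r}^{i+1}
\rightarrow0 .
\]
All three terms are $A_{s}$-modules. The outer ones are free with acyclic
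conjugation, and so the middle one is too. The case $r=1$, $i=0$ completes the
proof. \hfill$\square$

\section{Appendix B: Stiefel--Whitney classes on SU(n)/SO(n)}

This appendix proves Lemma \ref{sw}. Write $w_{i}=w_{i}(V)$. The ring
$H^{*}(SU(n)/SO(n);\Z_{2})$ is the exterior algebra on $w_{2},\dots,w_{n}$
\cite[Ch.~III]{MT}. Let $I$ be its ideal of classes of positive degree. By the
Cartan formula, the Steenrod squares preserve each power of $I$. The classes of
any real bundle satisfy the Wu formula
\begin{equation}
\Sq^{a}w_{j}=\sum_{t=0}^{a}\binom{j-a+t-1}{t}w_{a-t}\,w_{j+t}\qquad(a\leq j).
\label{wu}
\end{equation}
In particular $\Sq^{a}w_{j}\equiv\binom{j-1}{a}w_{j+a}$ modulo $I^{2}$.

Put $u_{i}=w_{i}(F)$. For $2\leq i\leq n$ write
$u_{i}\equiv\varepsilon_{i}w_{i}$ modulo $I^{2}$, with
$\varepsilon_{i}\in\Z_{2}$. By hypothesis $\varepsilon_{2}=1$. Applying
(\ref{wu}) to both $F$ and $V$ gives
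\[
\varepsilon_{j+a}=\varepsilon_{j}\qquad
\text{if }\binom{j-1}{a}\text{ is odd and }j+a\leq n .
\]
The choice $j=2^{r}+1$, $a=2^{r}$ shows inductively that
$\varepsilon_{2^{r}+1}=1$ whenever $2^{r}+1\leq n$. The choice $j=2^{r}$,
$a<2^{r}$ shows that $\varepsilon_{i}$ is constant on each range
$2^{r}\leq i<2^{r+1}$, $i\leq n$. Hence all the $\varepsilon_{i}$ equal $1$,
except possibly $\varepsilon_{n}$ when $n$ is a power of two. If $n$ is not a
power of two, then $u_{n}\neq0$ and the rank of $F$ is at least $n$.

Let finally $n\geq8$ be a power of two, and suppose that $F$ has rank less than
$n$. By (\ref{wu}), $\Sq^{4}u_{n-2}$ is then a polynomial in classes of degree
less than $n$. So it does not contain the monomial $w_{2}w_{n}$.

On the other hand $u_{n-2}=w_{n-2}+\delta$, with $\delta\in I^{2}$. The
coefficient of $w_{2}w_{n}$ in $\Sq^{4}w_{n-2}$ is $\binom{n-5}{2}$. This is
odd, because $n-5\equiv3\pmod8$. The monomials of $\delta$ with three or more
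factors remain in $I^{3}$ and contribute nothing. For a monomial with two
factors,
\[
\Sq^{4}(w_{i}w_{j})\equiv\sum_{a=0}^{4}\binom{i-1}{a}\binom{j-1}{4-a}
w_{i+a}w_{j+4-a}\pmod{I^{3}} .
\]
So only $w_{2}w_{n-4}$ could contribute, and its coefficient $\binom{n-5}{4}$ is
even. Thus $w_{2}w_{n}$ does occur in $\Sq^{4}u_{n-2}$, a contradiction.
\hfill$\square$

\end{document}
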